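# Hidden integrability and inelasticity of dark soliton collisions in superfluid Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisions of planar dark solitons in a superfluid Fermi gas are treated analytically, starting from the time-dependent Bogoliubov-de Gennes equations. On the BEC side, the first correction to the Gross-Pitaevskii equation is of relative order $(k_Fa_s)^3$. We show that a change of coordinates removes it, so the dynamics remains integrable at this order. This gives the collision and its spatial shift in closed form at all speeds. It also implies that the energy loss starts at order $(k_Fa_s)^{12}$ rather than $(k_Fa_s)^6$. For shallow solitons, at any coupling with a convex sound branch, we find the velocity gain $\frac{64}{35}c\Lambda^2(1-v/c)^5$ and express $\Lambda$ through the sound dispersion. Its value shows that the exponent 12 is sharp, and scale invariance fixes $\Lambda=-1/4$ at unitarity. The effective field theory previously used for these collisions misses the cancellation on the BEC side.

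## I. Introduction

Dark solitons of the one-dimensional Gross-Pitaevskii (GP) equation collide without loss, and the shift of their trajectories is known exactly [1]. A superfluid Fermi gas obeys this equation in the limit of tightly bound pairs [2,3].

Away from that limit, most of what is known is numerical. Scott *et al.* [4] solved the time-dependent Bogoliubov-de Gennes (TDBdG) equations at a few couplings. They saw elastic collisions at $(k_Fa_s)^{-1}=1$ and growing losses towards the BCS side. Van Alphen *et al.* [5] mapped out the shift and the inelasticity by simulating an effective field theory (EFT) [6] that approximates those equations. They also observed that black collisions turn gray when each soliton moves at half the sound velocity. Analytic results exist for the shift of shallow solitons in model equations [7,8], and for a strictly one-dimensional gas with linearized dispersion [9]. We know of no analytic result for the energy loss in either the three-dimensional TDBdG equations or the EFT.

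In this work we solve the collision problem of the TDBdG equations one order beyond GP theory, at all speeds. The first correction contains a three-body term and a density-gradient term. Their ratio turns out to be exactly that of a *hard-rod deformation*, which preserves integrability. We then compute the energy loss of shallow solitons in both the TDBdG equations and the EFT.

Two tools are borrowed. Hard-rod deformations and the associated change of coordinates are described in Refs. [10,11], and related deformations of the GP equation in Ref. [12]. What is new here is that the Fermi gas realizes one. The mechanism by which shallow solitary waves radiate in a head-on collision, and the fifth power in the amplitude loss, were found for water waves by Su and Mirie [13] and Byatt-Smith [14]. We derive the coefficient for a Fermi superfluid.

Section II contains the reduction of the TDBdG equations and Sec. III the results for collisions. We conclude in Sec. IV. The calculations for shallow solitons are in the appendices.

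## II. Model & method

### A. Equations of motion

We consider a uniform, balanced, three-dimensional gas at zero temperature, with a pair field $\Psi(x,t)$. With $\hbar=1$, the TDBdG equations are

$$
i\partial_t\begin{pmatrix}u_j\\ v_j\end{pmatrix}=\begin{pmatrix}\hat H&\Psi\\ \Psi^*&-\hat H\end{pmatrix}\begin{pmatrix}u_j\\ v_j\end{pmatrix},\qquad \Psi=-g_0\sum_j u_jv_j^*, \tag{1}
$$

where $\hat H=-\nabla^2/2m-\mu$ and $g_0$ is renormalized to the scattering length $a_s$ [4]. The bulk pair density is $n_0=k_F^3/6\pi^2$, and the small parameter on the BEC side is

$$
\epsilon=\pi n_0a_s^3=\frac{(k_Fa_s)^3}{6\pi}.
$$

For comparison, the EFT simulated in Ref. [5] is

$$
i\tilde D(w)\Psi_t=-\frac{C}{2m}\Psi_{xx}+\Big[\mathcal A(w)+\frac Em w_{xx}\Big]\Psi,\qquad w=|\Psi|^2, \tag{2}
$$

with $C$ and $E$ held at their bulk values.

### B. First correction to the GP equation

We set $m=a_s=1$, take $\mu=-1/2$ in Eq. (1), and write $\Psi=\sqrt{8\pi}\,\phi$. The rest of the chemical potential appears as a slow phase of $\phi$. On the scale of a soliton, $|\phi|^2$, $\partial_t$ and $\partial_x^2$ are all $O(\epsilon)$.

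Integrating out the fermions gives an action whose stationarity condition is the gap equation. We expand it in $\phi$, as in Ref. [2], and keep every term of relative order $\epsilon$. The integrals needed are

$$
J_j=\int\!\frac{d^3k}{(2\pi)^3}\frac1{(k^2+1)^j},\qquad J_3=\frac1{32\pi},\quad J_4=\frac1{64\pi},\quad J_5=\frac5{512\pi}.
$$

With $\mathcal D=i\partial_t+\partial_x^2/4$, the quadratic term is the inverse two-body $T$-matrix:

$$
\mathcal L_2=2\phi^*\big(1-\sqrt{1-\mathcal D}\big)\phi=\phi^*\mathcal D\phi+\tfrac14|\mathcal D\phi|^2+\dots \tag{3}
$$

The quartic vertex is $-\frac12(8\pi)^2\Gamma$, where $\Gamma$ is the loop of four fermion propagators. Let the incoming pairs 1, 2 have momenta $\pm\mathbf p$ and the outgoing pairs 3, 4 have momenta $\pm\mathbf p'$. Let $\mathcal D_i$ be the value of $\mathcal D$ on leg $i$. The frequency integral gives

$$
\Gamma=\int\!\frac{d^3k}{(2\pi)^3}\frac{R_1+R_2}{R_1R_2R_3R_4},
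$$

$$
R_{1,2}=(\mathbf k\pm\mathbf p'/2)^2+1-\mathcal D_{1,2},\qquad R_{3,4}=(\mathbf k\pm\mathbf p/2)^2+1-\mathcal D_{3,4}.
$$

By energy conservation, $R_1+R_2=R_3+R_4=2(k^2+1)+\Sigma$, where $\Sigma=\frac14(p^2+p'^2)-\frac12\sum_i\mathcal D_i$. Expanding to first order,

$$
\Gamma=2J_3-3\Sigma J_4+\tfrac23(p^2+p'^2)(J_4-J_5)=\frac1{16\pi}\Big[1+\frac38\sum_i\mathcal D_i-\frac{p^2+p'^2}8\Big].
$$

In real space, $p^2+p'^2$ is the symmetrized vertex of $(\partial_x|\phi|^2)^2$.

The sextic term is needed only without derivatives. Expanding the Bogoliubov energy $(\xi_{\mathbf k}^2+|\Psi|^2)^{1/2}$, with $\xi_{\mathbf k}=(k^2+1)/2$, gives $2J_5|\Psi|^6$. With $g=4\pi$, the total is

$$
\mathcal L=\mathcal L_{\rm GP}[\phi]+\tfrac14|\mathcal D\phi|^2-\tfrac{3g}8|\phi|^2(\phi^*\mathcal D\phi+{\rm c.c.})+\tfrac g{16}(\partial_x|\phi|^2)^2+\tfrac58g^2|\phi|^6,
$$

where $\mathcal L_{\rm GP}=\phi^*\mathcal D\phi-\frac g2|\phi|^4$.

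We now substitute $\mathcal D\phi=\mathcal F+g|\phi|^2\phi$ in the corrections, where $\mathcal F$ is the variational derivative of the GP action. The terms containing $\mathcal F$ add up to $\chi^*\mathcal F+{\rm c.c.}$, with $\chi=(\mathcal F-g|\phi|^2\phi)/8$. They are absorbed by the new field $\psi=\phi+\chi$. The coefficient of $g^2|\psi|^6$ becomes $\frac14-\frac34+\frac58=\frac18$.

Up to terms of relative order $\epsilon^2$, the field $\psi$ therefore has the Hamiltonian density

$$
\mathcal H=\tfrac14|\psi_x|^2+\tfrac g2n^2+\alpha\Big(\tfrac g2n^3+\tfrac14n_x^2\Big),\qquad n=|\psi|^2,\qquad \alpha=-\frac g4=-\pi. \tag{4}
$$

On solutions, $\phi=\psi(1+\frac\pi2n)$ to the same accuracy. Equation (4) predicts the sound dispersion to first order in $\epsilon$. The independent linear-response calculation of Appendix B reproduces it.

### C. Mapping onto the GP equation

Label the fluid elements by $z$, so that $x_t$ is the flow velocity and $V=x_z=1/n$. The pair mass is 2, and the GP Lagrangian is

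$$
\int dz\,[x_t^2-W(V,V_z)],\qquad W=\frac g{2V}+\frac{V_z^2}{16V^4}.
$$

Since $n_x=-V_z/V^3$, we have

$$
-n\,\frac{\partial W}{\partial V}=\tfrac g2n^3+\tfrac14n_x^2 .
$$

This is exactly the combination in Eq. (4). To first order, the correction thus replaces $W(V,V_z)$ by $W(V-\alpha,V_z)$. Each pair acts as if it had the negative excluded volume $\alpha=-\pi a_s^3$.

The substitution $x=X+\alpha z$ gives $x_t=X_t$ and $V-\alpha=X_z$. Hence $X(z,t)$ obeys the uncorrected GP dynamics.

To express this through the pair field, let $\Phi(X,t)$ solve $i\Phi_t=-\Phi_{XX}/4+g|\Phi|^2\Phi$, and put $N=|\Phi|^2$. Conservation of number and momentum allows us to define potentials $Q$ and $\Pi$ by

$$
Q_X=N,\qquad Q_t=-\tfrac12\,{\rm Im}\,\Phi^*\Phi_X,
$$

$$
\Pi_X={\rm Im}\,\Phi^*\Phi_X,\qquad \Pi_t=-\tfrac12|\Phi_X|^2-\tfrac g2N^2+\tfrac18N_{XX}.
$$

Then $z=Q$ and $n=N/(1+\alpha N)$. The flow velocity is unchanged, so $\arg\psi-\arg\Phi-\alpha\Pi$ depends on $t$ alone. It is constant, because the bulk chemical potential of the deformed model is $gN+\alpha gN^2/2$. Every GP solution therefore yields a solution of the TDBdG dynamics,

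$$
\boxed{\;\Psi(x,t)=\sqrt{8\pi}\,\big(1+\pi|\Phi|^2\big)\,e^{-i\pi\Pi}\,\Phi(X,t),\qquad x=X-\pi Q(X,t),\;} \tag{5}
$$

up to terms of relative order $\epsilon^2$ in the equation of motion. The labels $z$ are singular at nodes of $\Phi$. Equation (5) is smooth there, so it holds at the nodes by continuity.

This property is special to three dimensions. In $d<4$ dimensions, $J_j\propto\Gamma(j-d/2)/\Gamma(j)$, with $\Gamma$ here the gamma function. The same steps then give the correction

$$
-\frac{d(d-2)}{24(4-d)}g^2n^3-\frac{6-d}{48}g\,n_x^2,
$$

which has the hard-rod form only for $d=3$.

### D. Validity

Our results come from systematic asymptotic expansions, either in $\epsilon$ at fixed $v/c$ or in $1-v/c$ at fixed coupling. We identify the order of the neglected terms but do not give rigorous error bounds. As in Refs. [4,5], the motion is planar and the theory is of mean-field type. Lee-Huang-Yang corrections, which are of relative order $(k_Fa_s)^{3/2}$ in a real gas, and phonon damping are not included.

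On the BEC side the fermions follow $\Psi$ adiabatically. Let $\hat H_{\rm BdG}$ be the matrix in Eq. (1). For any $\Psi(x)$ and any spinor $f$,

$$
{\rm Re}\langle\sigma_zf,\hat H_{\rm BdG}f\rangle\ge|\mu|\,\|f\|^2,
$$

because the pairing terms are purely imaginary. All quasiparticles, including Andreev states, thus cost at least $|\mu|$. The collision frequencies are $O(\epsilon|\mu|)$, so quasiparticle production appears at no finite order in $\epsilon$.

For $(k_Fa_s)^{-1}\lesssim0.08$ the pair-breaking velocity is below the sound velocity $c$ [15], and TDBdG solitons with $v$ near $c$ are not exact traveling waves [4]. Their decay needs a finite momentum transfer and is invisible at every order of the long-wave expansion. In that range our TDBdG formulas describe the collision-induced loss of these long-wave solitons only. The EFT has no such restriction.

## III. Results

### A. General collision process

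In the bulk, the map (5) gives $N_0=n_0(1-\epsilon)$ and $dx/dX=1-\epsilon$. All velocities are multiplied by $1-\epsilon$, so the ratio $b=v/c$ is the same in both descriptions. Restoring units and writing $c_0$ for the sound velocity of $\Phi$,

$$
c=(1-\epsilon)c_0=v_F\sqrt{\frac{k_Fa_s}{3\pi}}\Big(1-\frac32\epsilon\Big).
$$

Let $s=\sqrt{1-b^2}$. The symmetric GP collision is [16]

$$
\Phi=\sqrt{N_0}\,e^{-2imc_0^2t}\,\frac{(1-2b^2)\cosh T-b\cosh\hat X-2ibs\sinh T}{\cosh T+b\cosh\hat X}, \tag{6}
$$

with $\hat X=4mc_0sX$ and $T=4mc_0^2bst$. Equations (5) and (6) give the full TDBdG collision through order $\epsilon$.

The map preserves nodes. Equation (6) has nodes only at $t=0$ and $\cosh\hat X=(1-2b^2)/b$, which requires $b\le1/2$. They merge at $b=1/2$, where $\Phi(0,0)\propto1-2b$ has a simple zero. Black collisions therefore turn gray at

$$
v=\tfrac12c\,[1+O(\epsilon^2)]. \tag{7}
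$$

The threshold observed in the EFT simulations [5] thus holds in the microscopic theory, one order beyond the GP limit.

In a black collision the solitons turn around at the two nodes. From Eq. (6),

$$
N/N_0=1-4s^2\partial_{\hat X}^2\ln(\cosh T+b\cosh\hat X).
$$

Between the nodes this gives $\int(N-N_0)\,dX=-N_0\sqrt{1-4b^2}/mc_0$. Inserting it in $x=X+\alpha Q$, we find the distance of closest approach:

$$
\Delta x_{\min}=\frac1{2mc}\Big[\frac{1-2\epsilon}{s}\,{\rm arccosh}\frac{1-2b^2}{b}+2\epsilon\sqrt{1-4b^2}+O(\epsilon^2)\Big]. \tag{8}
$$

### B. Spatial shift of the trajectories

Consider counter-propagating solitons with arbitrary speeds $b_1c$ and $b_2c$, where $0<b_i<1$. In the coordinate $X$, soliton 1 is shifted forward by [1]

$$
\frac{1}{4mc_0s_1}\ln\frac{1+b_1b_2+s_1s_2}{1+b_1b_2-s_1s_2}.
$$

The map multiplies this by $1-\epsilon$. In addition, soliton 2 carries the particle deficit $N_0s_2/mc_0$. When it crosses soliton 1, the value of $Q$ at soliton 1 drops by this amount. Adding the two effects,

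$$
\Delta s_1=\frac1{2mc}\Big[\frac{1-2\epsilon}{2s_1}\ln\frac{1+b_1b_2+s_1s_2}{1+b_1b_2-s_1s_2}+2\epsilon s_2+O(\epsilon^2)\Big]. \tag{9}
$$

For equal speeds the bracket is $(1-2\epsilon)\ln(1/b)/s+2\epsilon s$.

Shallow solitons can be treated at any coupling. Write the sound branch as $\omega=cq+\beta q^3+\dots$, with $\beta=\gamma/8m^2c$, and define

$$
\sigma=\frac{d\ln c}{d\ln n},\qquad \eta_i=1-\frac{v_i}{c}.
$$

Density derivatives are taken at fixed $a_s$. For $\gamma>0$ and small, comparable $\eta_1$ and $\eta_2$, Appendix A gives

$$
\Delta s_1=6\,\frac{1-\sigma}{1+\sigma}\sqrt{\frac{\beta\eta_2}{c}}, \tag{10}
$$

the analogue of the shallow-soliton shift of Ref. [7]. Equations (9) and (10) are derived independently. Where both apply, both reduce to $(1+2\epsilon)s_2/4mc$.

### C. Inelasticity of the collisions

**All speeds, BEC side.** Equation (5) maps radiation-free GP collisions to radiation-free collisions. Sound is generated only by the neglected terms, so its relative amplitude is $O(\epsilon^2)$.

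The grand-canonical energy and the momentum $\int(n-n_0)\,\partial_x\!\arg\psi\,dx$ are conserved. For sound on a uniform background, both are quadratic in the amplitude. Along the soliton branch $dE=v\,dP$, so

$$
v_1\Delta P_1-v_2\Delta P_2=-E_{\rm rad},\qquad \Delta P_1+\Delta P_2=-P_{\rm rad}. \tag{11}
$$

The determinant $v_1+v_2$ does not vanish. At every fixed pair of speeds, therefore,

$$
\frac{\Delta E_i}{E_i},\ \frac{\Delta v_i}{c}=O(\epsilon^4)=O\big((k_Fa_s)^{12}\big). \tag{12}
$$

**Shallow solitons, any coupling.** Under the conditions of Eq. (10), Appendix A gives to leading order

$$
\frac{\Delta E_1}{E_1}=-\frac{96}{35}\Lambda^2\eta_1^3\eta_2,\qquad \Delta v_1=\frac{64}{35}\,c\,\Lambda^2\eta_1^4\eta_2. \tag{13}
$$

For a Galilean-invariant superfluid, such as that described by Eq. (1),

$$
\Lambda=\frac1{1+\sigma}\,\frac{d}{d\ln n}\ln\frac{(1+\sigma)c^2}{n\gamma}. \tag{14}
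$$

For the GP equation, $c^2\propto n$ and $\gamma$ is constant. Hence $\Lambda=0$, as integrability requires.

On the BEC side, Appendix B gives

$$
c^2\propto n(1-3\epsilon+27\epsilon^2+\dots),\qquad 4\gamma=1-4\epsilon+\tfrac{203}3\epsilon^2+\dots \tag{15}
$$

Then $1+\sigma=\frac32(1-\epsilon+15\epsilon^2+\dots)$. The argument of the logarithm in Eq. (14) is proportional to $1-\frac{68}3\epsilon^2+\dots$, so

$$
\Lambda=-\frac{272}9\epsilon^2+O(\epsilon^3)\simeq-\frac{68}{81\pi^2}(k_Fa_s)^6. \tag{16}
$$

The absence of a term linear in $\epsilon$ is an independent check of Sec. II C. The quadratic term does not vanish. The expansion in $\eta$ is regular at $\epsilon=0$, because the sound velocity, dispersion and nonlinearity have finite, nonzero GP limits. The exponent 12 in Eq. (12) therefore cannot be improved.

The second-order coefficients in Eq. (15) are large. The expansion is thus only qualitative at $(k_Fa_s)^{-1}=1$, where Ref. [4] found elastic collisions.

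At unitarity, scale invariance gives $c\propto n^{1/3}$ and a density-independent $\gamma$. Hence $\Lambda=-1/4$, and for equal speeds

$$
\Delta v=\frac4{35}\,c\,\Big(1-\frac vc\Big)^5. \tag{17}
$$

This depends neither on the Bertsch parameter nor on the value of $\gamma>0$. It holds in any scale-invariant, dissipationless gradient expansion.

Further towards the BCS side, $\gamma$ vanishes at $(k_Fa_s)^{-1}\simeq-0.144$ [17] and $\Lambda$ diverges. The range of validity shrinks there to $\eta\ll\gamma^2$, since the $q^5$ term of the dispersion must remain small.

**Comparison with the EFT.** Equation (13) also holds for Eq. (2), at any temperature and imbalance at which shallow dark solitons exist. The coefficient is then given by Eq. (B4). At zero temperature:

| Regime | $\Lambda$, TDBdG | $\Lambda$, EFT |
|---|---|---|
| BEC side | $-\frac{272}{9}\epsilon^2$ | $+\frac43\epsilon$ |
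| Unitarity | $-\frac14$ | $+0.257$ |

Far on the BEC side, the EFT loses energy at order $(k_Fa_s)^6$, and this leading loss is an artifact. The EFT omits the last term shown in Eq. (3) and freezes $C$. Both approximations are of the same order as the terms that cancel. At unitarity it gives nearly the right fractional loss for shallow solitons, but the emitted wave has the opposite sign.

### D. Spectrum of the emitted sound

The ripples seen in Refs. [4,5] have an explicit spectrum in the shallow limit. Let $\kappa_1=\sqrt{c\eta_1/4\beta}$ be the inverse width of soliton 1, and write the wave number as $q=2\kappa_1k$. The energy emitted along its direction of motion is distributed as

$$
\frac1{E_1}\frac{dE_{\rm rad}}{dk}=24\pi\Lambda^2\eta_1^3\eta_2\,\frac{k^4(1+k^2)^2}{\sinh^2\pi k},\qquad k>0. \tag{18}
$$

The shape is the same at all couplings and in both theories.

## IV. Conclusions

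The planar TDBdG dynamics of a three-dimensional Fermi superfluid is integrable one order beyond the GP limit. The map (5) gives the collision, its black-gray threshold, the closest approach and the spatial shift in closed form. The energy loss first appears at order $(k_Fa_s)^{12}$. For shallow solitons we obtained its coefficient and spectrum wherever the sound branch is convex, both in the TDBdG equations and in the EFT.

We have not computed the coefficient of the $(k_Fa_s)^{12}$ loss for deep solitons. Deep solitons near unitarity, where Andreev states are thought to dominate the loss [4], lie outside both expansions.

## Appendix A: Head-on collision of shallow solitons

### 1. Long-wave equations

At long wavelengths the gapped degrees of freedom can be eliminated. Both theories then reduce to equations for a conserved density $n$ and a phase gradient $u$. Without dispersion these are

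$$
n_t+(\rho u)_x=0,\qquad u_t+(e'+\rho'u^2/2)_x=0,
$$

where $e(n)$ is the energy density, $\rho(n)$ is the stiffness, and primes denote $d/dn$. The speed of right-moving waves is

$$
\lambda=\rho'u+\sqrt{\rho(e''+\rho''u^2/2)},
$$

so $c^2=\rho e''$. Up to cubic terms, the Riemann invariants are

$$
r,\,l=u\pm\int_{n_0}^nZ\,dn,\qquad Z=c/\rho.
$$

By parity, the left-moving speed is $-\lambda(-l,-r)$.

We count $r,l=O(\delta^2)$ and $\partial_x=O(\delta)$, with $\delta^2\sim\eta$. Invariance under $(x,t)\to(-x,-t)$ allows only odd numbers of derivatives. A term $l_{xxx}$ in the equation for $r$ is removed by $r\to r+{\rm const}\cdot l_{xx}$ and its mirror image. This substitution changes only $\mathcal P$ and $\mathcal P'$ in the resulting equation,

$$
r_t+\big(c+\lambda_rr+\lambda_ll+\lambda_{rl}rl+\tfrac12\lambda_{ll}l^2\big)r_x-(\beta+\beta_ll)r_{xxx}=\mathcal P[r]+\mathcal P'+O(\delta^9). \tag{A1}
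$$

Subscripts on $\lambda$ and $\beta$ denote derivatives at the background state. The term $\mathcal P$ collects the $O(\delta^7)$ terms in $r$ alone. The term $\mathcal P'$ is a combination of

$$
l_xr_{xx},\quad l_{xx}r_x,\quad l_{xxx}r,\quad ll_{xxx},\quad l_xl_{xx},\quad l_{xxxxx}.
$$

To leading order, the incoming solitons are

$$
r=-\frac{3c\eta_1}{\lambda_r}\,{\rm sech}^2\kappa_1(x-v_1t),\qquad l=\frac{3c\eta_2}{\lambda_r}\,{\rm sech}^2\kappa_2(x+v_2t),
$$

with $\kappa_i^2=c\eta_i/4\beta$.

### 2. Shift and distortion

Define $\xi$ by $\xi_t+\lambda(0,l)\xi_x=0$, with $\xi=x-ct$ before the collision. Then $\xi_x=1-\lambda_ll/2c+O(\delta^4)$. At fixed $\xi$, Eq. (A1) becomes

$$
r_t+\lambda_rrr_\xi-\beta r_{\xi\xi\xi}-\mathcal P[r]=-l\Big[\Big(\lambda_{rl}-\frac{\lambda_r\lambda_l}{2c}\Big)rr_\xi-\Big(\beta_l-\frac{3\beta\lambda_l}{2c}\Big)r_{\xi\xi\xi}\Big]+\mathcal P'', \tag{A2}
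$$

where $\mathcal P''$ has the same form as $\mathcal P'$. The left side is the equation of a free soliton.

The collision lasts a time $O(1/\delta)$. During this time $r$ is frozen to leading order, and $l$ depends only on $\xi+2ct$. Therefore $\mathcal P''$ integrates to zero, and

$$
\int l\,dt=\frac{3\eta_2}{\lambda_r\kappa_2}.
$$

After the collision, $\xi=x-ct-\int[\lambda(0,l)-c]\,dt$. The leading shift is thus

$$
\Delta s_1=\frac{3\lambda_l\eta_2}{\lambda_r\kappa_2}. \tag{A3}
$$

A dependence of this shift on $\xi$ at order $\delta^3$ would distort the soliton as much as the right side of Eq. (A2) does. To exclude it, write the mirror equation for $l$ as

$$
\partial_t\Big(l+\frac{\lambda_l\,rl}{2c}\Big)+\partial_x\Big(-cl+\frac{\lambda_l\,rl}2+\frac{\lambda_rl^2}2+\beta l_{xx}\Big)=O(\delta^7).
$$

The whole initial $\int l\,dx$ crosses each curve of constant $\xi$. Evaluating this flux gives

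$$
\int l\,dx=\int\big[2cl+(\lambda_l-\lambda_r/2)l^2-\beta l_{xx}\big]dt+O(\delta^5).
$$

The terms in $rl$ have cancelled, so the shift is independent of $\xi$ through order $\delta^3$.

We now integrate Eq. (A2) over the collision, using the soliton equation $\beta r_{\xi\xi\xi}=\lambda_rrr_\xi+c\eta_1r_\xi$. Apart from a translation, the distortion is

$$
\delta r=\frac{\Lambda\lambda_r^2}{c}\,rr_\xi\int l\,dt,\qquad \Lambda\equiv-\frac c{\lambda_r}\Big[\partial_l\ln\frac{\lambda_r}\beta+\frac{\lambda_l}c\Big]. \tag{A4}
$$

To evaluate $\Lambda$, use $\partial_{r,l}=\frac12(\partial_u\pm Z^{-1}\partial_n)$ and define $G=(\ln\rho c)'$. To first order in $u$,

$$
\lambda_r=\frac{cG+\frac32\rho''u}{2Z},
$$

and $\beta$ is independent of $u$. At $u=0$ we also have $\lambda_l=-c(\ln Z)'/2Z$. Hence

$$
\Lambda=\frac1G\Big[\Big(\ln\frac{cG}\beta\Big)'-\frac{3\rho''}{2\rho G}\Big],\qquad \frac{\lambda_l}{\lambda_r}=\frac{(\ln\rho/c)'}{G}. \tag{A5}
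$$

Galilean invariance means $\rho\propto n$, so that $G=(1+\sigma)/n$. Equations (A3) and (A5) then give Eqs. (10) and (14).

### 3. Radiated energy

Put $y=\kappa_1\xi$, $S={\rm sech}^2y$ and $U=2\lambda_rr/3c\eta_1$. After the collision, $U$ obeys the Korteweg-de Vries equation with Lax operator $-\partial_y^2+U$. By Eq. (A4), its initial value is

$$
U=-2S+h\,(S^2)_y,\qquad h=9\Lambda\,\eta_1^{3/2}\eta_2^{1/2}.
$$

The potential $-2S$ is reflectionless, with scattering states $f_k=e^{iky}(k+i\tanh y)/(k+i)$. To first order in $h$, the reflection coefficient has modulus

$$
|\mathcal R|=\frac1{2k}\Big|\int h\,(S^2)_y\,f_k^2\,dy\Big|.
$$

The transforms $\hat S_j=\int S^je^{2iky}dy$ are

$$
\hat S_2=\frac{4\pi k(1+k^2)}{3\sinh\pi k},\qquad \hat S_3=\frac{k^2+4}5\hat S_2.
$$

Integration by parts gives

$$
\int(S^2)_y\,e^{2iky}(k+i\tanh y)^2dy=2ik\Big[\tfrac{10}3\hat S_3-(k^2+3)\hat S_2\Big]=-\tfrac{2ik}3(1+k^2)\hat S_2,
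$$

so $|\mathcal R|=|h|\hat S_2/3$.

The energy of right-moving waves is proportional to $\int U^2dy$. For bound states at $-k_j^2$, the trace formula [18] reads

$$
\int U^2dy=\frac{16}3\sum_jk_j^3-\frac8\pi\int_0^\infty k^2\ln(1-|\mathcal R|^2)\,dk.
$$

The soliton contributes $16/3$. The radiated fraction per unit $k$ is therefore $3k^2|\mathcal R|^2/2\pi$, which is Eq. (18). Its total follows from

$$
\int_0^\infty\frac{k^4(1+k^2)^2}{\sinh^2\pi k}\,dk=\frac1\pi\Big(\frac1{30}+\frac2{42}+\frac1{30}\Big)=\frac4{35\pi}.
$$

All velocities are close to $\pm c$. Equation (11) then shows that each soliton loses the energy radiated in its own direction. Together with $E_1\propto\eta_1^{3/2}$, this gives Eq. (13).

## Appendix B: Evaluation of $\Lambda$

### 1. TDBdG equations

We take $m=|\Psi_\infty|=1$, $\xi_{\mathbf k}=k^2/2-\mu$ and $E_{\mathbf k}^2=\xi_{\mathbf k}^2+1$. Define the moments

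$$
A_j=\int E_{\mathbf k}^{-j},\quad B_j=\int\xi_{\mathbf k}E_{\mathbf k}^{-j},\quad C_j=\int\tfrac{k^2}3E_{\mathbf k}^{-j},\quad F_j=\int\tfrac{k^4}5E_{\mathbf k}^{-j},
$$

with the measure $d^3k$ normalized so that $A_3=1$. The gap equation gives $Y\equiv B_3=d|\Psi_\infty|/d\mu$. Substituting $k^2=2(\xi_{\mathbf k}+\mu)$ and integrating by parts,

$$
C_j=\tfrac23(B_j+\mu A_j),\qquad F_j=\tfrac45\big[A_{j-2}+(\mu^2-1)A_j+2\mu B_j\big],
$$

$$
A_{j+2}-\mu B_{j+2}=\big(1-\tfrac3{2j}\big)A_j,
$$

$$
B_{j+2}+\mu A_{j+2}=\big(1-\tfrac5{2j}\big)B_j+\big(1-\tfrac1j\big)\mu A_j.
$$

All the moments needed are thus rational functions of $\mu$ and $Y$.

The dispersion relation of the linearized TDBdG equations [15,17] can be written as

$$
(I_2-\omega^2I_0)(4I_0+I_2-\omega^2I_0)=4\omega^2I_1^2.
$$

Here $E_\pm=E_{\mathbf k\pm\mathbf q/2}$ and

$$
I_0=\int\mathcal G,\qquad I_1=\int\mathcal G\,\Big(\xi_{\mathbf k}+\frac{q^2}8\Big)\Big[1-\frac{(\mathbf k\cdot\mathbf q)^2}{(E_++E_-)^2}\Big],\qquad I_2=\int\mathcal G\,(\mathbf k\cdot\mathbf q)^2,
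$$

$$
\mathcal G=\frac{2(E_++E_-)}{E_+E_-[(E_++E_-)^2-\omega^2]}
=\frac1{E_{\mathbf k}^3}+\frac{2\omega^2+2(\mathbf k\cdot\mathbf q)^2-3q^2\xi_{\mathbf k}}{8E_{\mathbf k}^5}-\frac{5(\mathbf k\cdot\mathbf q)^2}{8E_{\mathbf k}^7}+\dots
$$

On the sound branch, $I_0=1+K_0q^2$, $I_1=Y+K_1q^2$ and $I_2=C_3q^2+K_2q^4$, where

$$
K_0=\tfrac14(c^2A_5+C_5)-\tfrac38B_5-\tfrac58C_7,\qquad K_1=\tfrac14(c^2B_5+A_5-1),
$$

$$
K_2=\tfrac14(c^2C_5+F_5)-\tfrac18-\tfrac58F_7.
$$

Solving order by order in $q$,

$$
c^2=\frac{C_3}{1+Y^2},\qquad \gamma=\frac{4K_2+4c^2(Y^2-1)K_0-8c^2YK_1+c^4Y^4}{1+Y^2}. \tag{B1}
$$

At unitarity $\mu=1/Y=0.860$. Equation (B1) then gives $\gamma=0.084$, in agreement with Ref. [17].

Since $c^2=n\,d\mu/dn$ in physical units, density derivatives in the present units follow from

$$
\frac{d\mu}{d\ln n}=c^2(1-\mu Y),\qquad 2\sigma=Yc^2+\frac{d\ln c^2}{d\ln n}. \tag{B2}
$$

Equations (14), (B1) and (B2) determine $\Lambda$ at every coupling.

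On the BEC side, put $\nu=-\mu$ and $\tau=\nu^{-2}$. We expand the moments using $\int\xi_{\mathbf k}^{-j}\propto\nu^{3/2-j}\,\Gamma(j-\frac32)/\Gamma(j)$ and find

$$
Y=4\nu\Big(1+\frac{9\tau}{32}-\frac{75\tau^2}{1024}\Big),\qquad c^2=\frac1{8\nu}\Big(1-\frac\tau4+\frac{129\tau^2}{1024}\Big),
$$

$$
\nu K_0=-\frac5{32}+\frac{295\tau}{3072},\qquad K_1=-\frac14+\frac{3\tau}{32},\qquad K_2=-\frac1{16}-\frac{3\tau}{512}.
$$

Equations (B1) and (B2) then give

$$
4\gamma=1-\frac\tau8+\frac{311\tau^2}{3072},\qquad 2\sigma=1-\frac{3\tau}{32}+\frac{9\tau^2}{128},\qquad \frac{d\ln\tau}{d\ln n}=1+\frac{9\tau}{32}. \tag{B3}
$$

The GP limit fixes $\tau\simeq32\epsilon$, so $\tau=32\epsilon(1+9\epsilon+\dots)$. Substitution yields Eq. (15).

### 2. Effective field theory

Equation (2) has the form of Appendix A, with

$$
\frac{dn}{dw}=\tilde D,\qquad e'=\frac{\mathcal A}{\tilde D},\qquad \rho=\frac{Cw}m,\qquad \beta=\frac{C(C-4Ew)}{8m^2c\tilde D^2}.
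$$

At the bulk value of $w$, where $\mathcal A=0$, define

$$
a_j=\frac{w^j\partial_w^{j+1}\mathcal A}{\partial_w\mathcal A},\qquad d_j=\frac{w^j\partial_w^j\tilde D}{\tilde D},\qquad f=\frac{4Ew}C.
$$

Measure $n$ in units of $w\tilde D$. The chain rule gives $\rho'/\rho=1$, $\rho''/\rho=-d_1$ and

$$
e_1\equiv\frac{e'''}{e''}=a_1-3d_1,\qquad e_2\equiv\frac{e''''}{e''}=a_2-4d_2-6a_1d_1+15d_1^2.
$$

Then $G=(3+e_1)/2$, and Eq. (A5) becomes

$$
\Lambda_{\rm EFT}=\frac2{3+e_1}\Big[\frac{e_2-e_1^2-3}{3+e_1}+e_1+2d_1+\frac1{1-f}\Big]. \tag{B4}
$$

At zero temperature, the EFT coefficients [5,6] give

$$
a_1=-\tfrac32A_5,\quad a_2=\tfrac{15}4A_7,\quad d_1=-\frac{3B_5}{2Y},\quad d_2=\frac{15B_7}{4Y},\quad f=\frac{5(C_5-C_7)}{C_3}.
$$

On the BEC side, $a_1=-15\tau/32$, $d_1=-3\tau/16$, $f=5\tau/16$ and $e_2=O(\tau^2)$. Hence $\Lambda_{\rm EFT}=\tau/24=4\epsilon/3$ to leading order.

At unitarity, put $\varkappa=1/[16(1+\mu^2)]=0.0359$. The recurrences give $d_1=e_1=-\frac14$, $e_2=\frac7{16}-3\varkappa$ and $f=\frac23-4\varkappa$. Hence $\Lambda_{\rm EFT}=0.257$.
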